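# A short proof of the Grillakis–Machedon pair excitation estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Grillakis–Machedon Fock space approximation for bosons with interaction $N^{3\beta-1}v(N^\beta x)$, $\beta<1/3$. It uses no pointwise decay and no higher Sobolev bounds for the condensate. It also gives more than the original theorem: finite-energy data suffice, and the factor $(1+t)\log^4(1+t)$ becomes $\sqrt t$.

## 1. The theorem

Let $v\in C^1_c(\mathbb R^3)$ be nonnegative, radial and nonincreasing, and put $w(x)=N^{3\beta}v(N^\beta x)$. We work in the bosonic Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$ and number operator $\mathcal N$. The Hamiltonian is
$$H=H_0+N^{-1}P_4,\qquad H_0=d\Gamma(-\Delta),\qquad P_4=\tfrac12\iint w(x-y)\,a_x^*a_y^*a_ya_x .$$
We identify kernels with operators, so $\|\cdot\|_2$ of a kernel is its Hilbert–Schmidt norm. A bar denotes complex conjugation of the kernel. For $f\in L^2(\mathbb R^3)$ and symmetric $k\in L^2(\mathbb R^6)$, set
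$$W(f)=e^{a^*(f)-a(f)},\qquad Q(k)=\tfrac12\iint k(x,y)\,a_x^*a_y^*,\qquad T(k)=e^{Q(k)-Q(k)^*}.$$
The exact and approximate states are
$$\psi(t)=e^{-itH}W(\sqrt N\phi_0)\Omega,\qquad \psi_{\rm app}(t)=e^{iN\chi(t)}\,W(\sqrt N\phi(t))\,T(k(t))\,\Omega .$$

The condensate $\phi$ solves
$$i\dot\phi=-\Delta\phi+V\phi,\qquad V=w*|\phi|^2,\qquad \phi(0)=\phi_0. \tag{1}$$
Define
$$K(x,y)=w(x-y)\phi(x)\phi(y),\qquad h=-\Delta+A,\qquad Af=Vf+\phi\,\big(w*(\bar\phi f)\big).$$
Write $\operatorname{sh}k=k+k\bar kk/3!+\cdots$ and $\operatorname{ch}k=1+\bar kk/2!+\cdots$. The pair kernel $k$ is determined by requiring that $s=\operatorname{sh}(2k)$ and $c=\overline{\operatorname{ch}(2k)}$ solve
$$\begin{aligned} i\dot s&=hs+s\bar h+K\bar c+cK, & s(0)&=0,\\ i\dot c&=hc-ch+K\bar s-s\bar K, & c(0)&=1. \end{aligned}\tag{2}$$
With $\zeta=(1+c)^{-1}s$, the phase is $N\chi(t)=\int_0^t(N\mu_0+\mu_1)$, where
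$$\mu_0=\tfrac12\int V|\phi|^2,\qquad \mu_1=-\tfrac12\operatorname{Re}\operatorname{Tr}(\bar K\zeta)-N^{-1}\langle T(k)\Omega,P_4T(k)\Omega\rangle .$$

These are the objects of [GM], where $\mathcal H=-H$, $g^T=h$, $m=-K$ and $e^{-\mathcal B}=T(k)$. We have corrected two misprints in the arXiv text: a missing factor $\frac12$ in the definition of $\mathcal B$, and the overall sign in the final formula for $\mu_1$.

**Theorem.** *Let $\phi_0\in H^1(\mathbb R^3)$, $N\ge1$ and $\beta\ge0$. Then (1) and (2) determine $\phi(t)$ and $k(t)$ uniquely for all $t\ge0$, and*
$$\|\operatorname{sh}(2k(t))\|_2+\|\operatorname{ch}(2k(t))-1\|_2\le C, \tag{3}$$
$$\|\psi(t)-\psi_{\rm app}(t)\|\le C\sqrt t\;N^{-(1-3\beta)/2}. \tag{4}$$
*The constant $C$ depends only on $v$ and $\|\phi_0\|_{H^1}$.*

### Previous results

The main theorem of Grillakis and Machedon [GM] is (4) for $0<\beta<1/3$ and $\phi_0\in W^{\ell,1}$ with $\ell$ large, with $(1+t)\log^4(1+t)$ in place of $\sqrt t$. That bound must be read for $t\ge1$, or with $\log(2+t)$, because it fails as printed when $t\to0$ (see §6). So read, it follows from (4).

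The simplest earlier argument I know is that of Nam and Napiórkowski [NN1], written for a fixed particle number. It shortens the Fock space algebra considerably, but it imports the Hartree estimates of [GM].

Kuz [Ku], Nam–Napiórkowski [NN2] and Chong [Ch] reach $\beta<1/2$. For $W^{\ell,1}$ data, Chong also proves a time-uniform bound on $\operatorname{sh}(2k)$ and a better power of $N$ on bounded time intervals. Nam, Rademacher and Soffer [NRS] obtain an error uniform in time for $\beta=0$. All these long-time results rest on the $t^{-3/2}$ decay theorem of [GM]. With a modified ansatz and rapidly growing constants, [BCS] reaches $\beta<1$. I claim no improvement in the range of $\beta$ or the power of $N$.

### What is new

After the Morawetz inequality, the known route to the pair estimate has five stages:

1. Uniform $H^m$ bounds, by Strichartz estimates on a partition of the time axis.
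2. A Lin–Strauss bootstrap for the decay of $\|\phi\|_\infty$.
3. Decay of $\|\partial_t\phi\|_\infty$.
4. An integration by parts in time and an elliptic estimate for the singular source $K$.
5. Energy estimates for a three-part decomposition of $s$.

We replace these by one application each of Young's inequality (Lemma 2), Plancherel's theorem (Lemma 3) and Gronwall's inequality (Lemma 4). The key observation is that the singular source costs only a quarter of a time derivative of $\phi$, while energy conservation supplies half a derivative. The only dispersive information needed beyond Morawetz is then $\phi\in L^2_tL^\infty_x$.

The borrowed ideas are as follows.

- Lemma 1 is due to [CKSTT] for NLS and to [GM] for (1). We prove it in tensor-product form, as in [CGT].
- Splitting the Duhamel integral goes back to [LS]. The conclusion of Lemma 2 also follows from the usual scattering theory (cf. [CH]).
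- Quarter time derivatives occur in the collapsing estimates of [GM2].
- The Riccati equation (12) appears in [GM].
- The last step follows [He, GV, RS], with the remainder bounded by powers of $\mathcal N$ as in [NN1].

Apart from the standard facts in §2, everything is proved below.

## 2. Standard facts and conventions

Constants $C$ are independent of $N$, $\beta$ and $t$. Convolution with $w$ has norm at most $\|v\|_1$ on every $L^p$.

**Free evolution.** The dispersive estimate and the embedding $W^{1,4}\subset L^\infty$ give
$$\|e^{ir\Delta}f\|_\infty\le C\min\big(r^{-3/2}\|f\|_1,\ r^{-3/4}\|f\|_{W^{1,4/3}}\big),\qquad r>0. \tag{5}$$
We also use
$$\|e^{it\Delta}\phi_0\|_{L^2_tL^\infty_x}\le C. \tag{6}$$
For the data of [GM] this is immediate from $\|e^{it\Delta}\phi_0\|_\infty\le C(1+|t|)^{-3/2}\|\phi_0\|_{W^{4,1}}$. For general $H^1$ data it follows from $W^{1,6}\subset L^\infty$ and the estimate $\|e^{it\Delta}f\|_{L^2_tL^6_x}\le C\|f\|_2$ of [KT]. No other Strichartz estimate is used.

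**The Hartree flow.** For fixed $N$ the potential $w$ is bounded. Picard iteration therefore makes (1) globally well posed in each $H^m$, $m=0,1,2,\dots$. For $m\geq1$, the mass and the energy $\|\nabla\phi\|_2^2+\mu_0$ are conserved.

Since $0\le\mu_0\le C\|\phi\|_4^4$ and $\|V\phi\|_2\le C\|\phi\|_6^3$, Sobolev's inequality gives $\|\phi\|_{H^1}+\|\dot\phi\|_{H^{-1}}\le C$. Using $\|f\|_2^2\le\|f\|_{H^1}\|f\|_{H^{-1}}$, we obtain
$$\|\phi(t)\|_{H^1}\le C,\qquad \|\phi(t+r)-\phi(t)\|_2^2\le Cr. \tag{7}$$

**Weyl operators.** On $\mathcal D=\bigcap_jD(\mathcal N^j)$, which they preserve, Weyl operators satisfy
$$W(f)^*a_xW(f)=a_x+f(x),\qquad W(f)^*\,i\tfrac{d}{dt}W(f)=a^*(i\dot f)+a(i\dot f)+\operatorname{Re}\langle f,i\dot f\rangle \tag{8}$$
for every $C^1$ curve $f$ in $L^2$.

**Squeezed states.** Every symmetric $L^2$ kernel has a Takagi decomposition $k=\sum_j\kappa_j\,e_j\otimes e_j$, with $\kappa_j\ge0$ and $(e_j)$ orthonormal. Put $\zeta=\sum_j\tanh\kappa_j\;e_j\otimes e_j$ and $E(\zeta)=e^{Q(\zeta)}\Omega$. The one-mode squeezing formula, applied to each $e_j$, gives
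$$T(k)\Omega=\frac{E(\zeta)}{\|E(\zeta)\|},\qquad \|E(\zeta)\|^2=\det(1-\zeta\bar\zeta)^{-1/2}. \tag{9}$$

**Meaning of the equations.** All evolution equations are read in the interaction picture. With $U=e^{it\Delta}$, this replaces $\phi$, $s$, $c$ and a Fock vector $\Psi$ by $U^*\phi$, $U^*s\bar U$, $U^*cU$ and $e^{itH_0}\Psi$. The change respects all algebraic operations below and removes $\Delta$ and $H_0$.

For fixed $N$, $A(t)$ is continuous in operator norm and $K(t)$ is continuous in $L^2$. Thus (1) and (2) become ordinary differential equations in $L^2$ for $\phi$ and $(s,c-1)$. The remaining Fock space operators act continuously on $\mathcal D$, so no further regularity is needed.

## 3. The condensate

**Lemma 1.** $\displaystyle\int_0^\infty\|\phi(t)\|_4^4\,dt\le C$.

*Proof.* By approximation we may assume that $\phi_0$ lies in every $H^m$. The function $u=\phi(x)\phi(y)$ solves $i\dot u=(-\Delta+V_2)u$ on $\mathbb R^6$, where $V_2=V(x)+V(y)$. Let
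$$b(x)=(|x|^2+\varepsilon^2)^{1/2},\qquad B(x,y)=b(x-y),\qquad M=\int\nabla B\cdot\operatorname{Im}(\bar u\nabla u).$$
By (7), $|M|\le C$. Integration by parts gives the virial identity
$$\dot M=2\int\nabla\bar u\cdot(\nabla^2B)\nabla u-\tfrac12\int|u|^2\Delta^2B-\int|u|^2\,\nabla B\cdot\nabla V_2 .$$

The first term is nonnegative because $B$ is convex. Put $\rho=|\phi|^2$. Symmetrizing first in $x,y$ and then in $x,z$, the third term equals
$$-\iiint\big[\nabla b(x-y)-\nabla b(z-y)\big]\cdot\nabla w(x-z)\,\rho(x)\rho(y)\rho(z).$$
This is nonnegative because $b$ is convex and $-\nabla w(x-z)$ is a nonnegative multiple of $x-z$.

Finally, $\Delta^2B=4(\Delta^2b)(x-y)$, and $-\Delta^2b=15\varepsilon^4b^{-7}$ is $8\pi$ times an approximate identity. The second term is therefore nonnegative and tends to $16\pi\|\phi\|_4^4$ as $\varepsilon\to0$. Integrate in time and apply Fatou's lemma. ∎

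From now on, $Y(t)=\|\phi(t)\|_\infty$.

**Lemma 2.** $\displaystyle\int_0^\infty Y(t)^2\,dt\le C$.

*Proof.* By Hölder's inequality and (7),
$$\|V\phi\|_1\le C\|\phi\|_4^2\|\phi\|_2\le C\|\phi\|_4^2,\qquad \|V\phi\|_{W^{1,4/3}}\le CY\|\phi\|_4\|\phi\|_{H^1}\le CY .$$
Consider Duhamel's formula
$$\phi(t)=e^{it\Delta}\phi_0-i\int_0^te^{ir\Delta}(V\phi)(t-r)\,dr.$$
Use the second bound in (5) for $r<\delta$ and the first for $r>\delta$. Young's convolution inequality in time and (6) give
$$\|Y\|_{L^2(0,t)}\le C+C\delta^{1/4}\|Y\|_{L^2(0,t)}+C\delta^{-1/2}\Big(\int_0^\infty\|\phi\|_4^4\Big)^{1/2}.$$
The left side is finite by (5) and (6): for fixed $N$ we have $\|V\|_{W^{1,4}}\le C\|w\|_{W^{1,4}}$, so $V\phi$ is bounded in $W^{1,4/3}$. Choose $\delta$ with $C\delta^{1/4}=\frac12$ and apply Lemma 1. ∎

## 4. The pair kernel

The source in (2) has size $\|K\|_2\sim N^{3\beta/2}$. The next lemma shows that its Duhamel integral is nevertheless bounded.

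**Lemma 3.** *The function $F(t)=\int_0^te^{-i\tau(\Delta_x+\Delta_y)}K(\tau)\,d\tau$ satisfies $\|F(t)\|_2\le C$.*

*Proof.* Fix $t$. For $z\in\mathbb R^3$ put
$$g_z(\tau,y)=\mathbf 1_{[0,t]}(\tau)\,\phi(\tau,y+z)\,\phi(\tau,y),\qquad \hat g_z(\omega,p)=\iint e^{i\omega\tau-ip\cdot y}g_z\,d\tau\,dy .$$
Substituting $x=y+z$ in the Fourier transform of $F$ gives
$$\hat F(\xi,\eta)=\int w(z)\,e^{-i\xi\cdot z}\,\hat g_z\big(|\xi|^2+|\eta|^2,\ \xi+\eta\big)\,dz .$$
Apply Minkowski's inequality in $z$. Then set $p=\xi+\eta$, $q=\xi-\eta$ and $\omega=(|p|^2+|q|^2)/2$. In polar coordinates $dq$ becomes $4\pi|q|\,d\omega$, and $|q|\le\sqrt{2\omega}$. Hence
$$\|F(t)\|_2^2\le C\sup_z\iint|\omega|^{1/2}|\hat g_z|^2\,d\omega\,dp=C'\sup_z\int_0^\infty\|g_z(\cdot+r,\cdot)-g_z\|_{L^2(\mathbb R^4)}^2\,\frac{dr}{r^{3/2}} .$$
The equality is Plancherel's theorem combined with $\int_0^\infty|e^{ir\omega}-1|^2r^{-3/2}dr=\mathrm{const}\cdot|\omega|^{1/2}$.

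It now suffices to show that
$$\|g_z(\cdot+r,\cdot)-g_z\|_{L^2(\mathbb R^4)}^2\le C\min(1,r).$$
The bound $C$ follows from Lemma 1, since $\|g_z\|_2^2\le\int\|\phi\|_4^4$.

For the bound $Cr$, the times at which exactly one of $\tau,\tau+r$ lies in $[0,t]$ contribute at most $2r\sup\|\phi\|_4^4\le Cr$. The other times contribute at most
$$\int_0^\infty\big(Y(\tau)+Y(\tau+r)\big)^2\,\|\phi(\tau+r)-\phi(\tau)\|_2^2\,d\tau\le Cr,$$
by (7) and Lemma 2. ∎

**Lemma 4.** *System (2) has a unique global solution. It comes from a unique symmetric $k(t)\in L^2(\mathbb R^6)$, and (3) holds.*

*Proof.* The system is an inhomogeneous real-linear equation for $(s,c-1)$ in $L^2\times L^2$, so it has a unique global solution. Its only source term is $2K$. Every other term, apart from the Laplacians, is a product of an unknown with $A$ or $K$, up to conjugation. Moreover,
$$\|A\|_{\rm op}+\|K\|_{\rm op}\le3\|v\|_1Y^2.$$
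So $n=\|s\|_2+\|c-1\|_2$ satisfies
$$n(t)\le2\|F(t)\|_2+C\int_0^tY(\tau)^2\,n(\tau)\,d\tau .$$
Lemmas 2 and 3 and Gronwall's inequality give $n\le C$.

It remains to find $k$. The pair $(s^T,c^*)$ also solves (2), so $s^T=s$ and $c^*=c$. The system can be written as
$$i\dot G=[L,G],\qquad G=\begin{pmatrix}c&-s\\ \bar s&-\bar c\end{pmatrix},\qquad L=\begin{pmatrix}h&K\\-\bar K&-\bar h\end{pmatrix}.$$
Then $G^2$ solves the same equation with initial value $1$. Hence $G^2=1$, and in particular $c^2=1+ss^*$.

Thus $c$ has no spectrum in $(-1,1)$. It is norm continuous and starts at $1$, so $c=(1+ss^*)^{1/2}$. Write the Takagi decomposition of $s$ as $\sum_j\sinh(2\kappa_j)\,e_j\otimes e_j$. Then $k=\sum_j\kappa_j\,e_j\otimes e_j$ has the required properties. It is unique because $\sinh$ is injective. ∎

## 5. The Fock space estimate

Let $P_2=d\Gamma(h)+Q(K)+Q(K)^*$, and define
$$\Phi=e^{i\theta}\,T(k)\Omega,\qquad \theta(t)=-\tfrac12\int_0^t\operatorname{Re}\operatorname{Tr}(\bar K\zeta).$$

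**Lemma 5.** *We have*
$$i\dot\Phi=P_2\Phi,\qquad \|(\mathcal N+1)^2\Phi\|\le C. \tag{10}$$

*Proof.* The Takagi decomposition shows that $\zeta=(1+c)^{-1}s$ is the kernel $\zeta$ in (9), and that $\bar s\zeta=\bar c-1$.

*Moments.* By (3), $\sum_j\sinh^2\kappa_j\le C$. Fix $\lambda>1$, independent of $N$ and $t$, with $(\lambda^2-1)\sum_j\sinh^2\kappa_j\le\frac12$. Since $\lambda^{\mathcal N/2}E(\zeta)=E(\lambda\zeta)$, formula (9) gives
$$\|\lambda^{\mathcal N/2}\Phi\|^2=\prod_j\big(1-(\lambda^2-1)\sinh^2\kappa_j\big)^{-1/2}\le\sqrt2. \tag{11}$$
This proves the bound in (10).

The same scaling shows that the power series $E(\zeta)$ converges in $\mathcal D$, locally uniformly on the set of symmetric $L^2$ kernels with $\|\zeta\|_{\rm op}<1$. It may therefore be differentiated termwise.

*The equation.* Differentiate $(1+c)\zeta=s$ and insert (2):
$$(1+c)\,i\dot\zeta=hs+s\bar h+K\bar c+cK-(hc-ch+K\bar s-s\bar K)\zeta .$$
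Substitute $s=(1+c)\zeta$ and $\bar s\zeta=\bar c-1$, and cancel the factor $1+c$. The result is
$$i\dot\zeta=h\zeta+\zeta\bar h+K+\zeta\bar K\zeta. \tag{12}$$

For $E=E(\zeta)$, the commutation relations give $a_xE=\int\zeta(x,y)a_y^*\,dy\,E$. Consequently
$$d\Gamma(h)E=Q(h\zeta+\zeta\bar h)E,\qquad Q(K)^*E=\Big(\tfrac12\operatorname{Tr}(\bar K\zeta)+Q(\zeta\bar K\zeta)\Big)E .$$
By (12),
$$i\dot E=Q(i\dot\zeta)E=\big(P_2-\tfrac12\operatorname{Tr}(\bar K\zeta)\big)E.$$
So the vector $\exp\big(-\frac i2\int_0^t\operatorname{Tr}(\bar K\zeta)\big)E$ solves the equation in (10) with initial value $\Omega$. Since $P_2$ is symmetric, its norm stays equal to $1$. By (9), this vector is $\Phi$. ∎

**Proof of (4).** Write $W=W(\sqrt N\phi)$ and $P_1=a^*(V\phi)+a(V\phi)$. From (1) and (8) we get the operator identities
$$\begin{aligned} W^*(i\partial_t-H_0)W&=i\partial_t-H_0+\sqrt NP_1+2N\mu_0,\\ N^{-1}W^*P_4W&=N\mu_0+\sqrt NP_1+(P_2-H_0)+R, \end{aligned}$$
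where
$$R=N^{-1/2}(X+X^*)+N^{-1}P_4,\qquad X=\iint w(x-y)\,\bar\phi(y)\,a_x^*a_ya_x .$$
Subtracting gives
$$W^*(i\partial_t-H)W=i\partial_t-P_2-R+N\mu_0. \tag{13}$$
By Lemma 5, the vector $\psi_1=e^{iN\int_0^t\mu_0}W\Phi$ satisfies $\|(i\partial_t-H)\psi_1\|=\|R\Phi\|$ and $\psi_1(0)=\psi(0)$. It differs from $\psi_{\rm app}$ only by the phase $N^{-1}\int_0^t\langle\Phi,P_4\Phi\rangle$. Duhamel's formula therefore gives
$$\|\psi(t)-\psi_{\rm app}(t)\|\le\int_0^t\big(\|R\Phi\|+N^{-1}\|P_4\Phi\|\big)\,d\tau. \tag{14}$$

On the $n$-particle sector, $P_4$ is multiplication by $\sum_{i<j}w(x_i-x_j)$, so its norm is at most $n^2\|w\|_\infty$. Also,
$$(X\Psi)_n(x_1,\dots,x_n)=\sqrt{n+1}\,\sum_{j=1}^n\int w(x_j-y)\,\bar\phi(y)\,\Psi_{n+1}(y,x_1,\dots,x_n)\,dy .$$
By Cauchy–Schwarz in $y$, both $X$ and $X^*$ have norm at most $(n+1)^{3/2}\|w\|_2Y$ between sectors $n$ and $n+1$.

Put $\epsilon=N^{(3\beta-1)/2}$. Then $N^{-1/2}\|w\|_2=\epsilon\|v\|_2$ and $N^{-1}\|w\|_\infty=\epsilon^2\|v\|_\infty$. By (10), (14) and Lemma 2,
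$$\|\psi(t)-\psi_{\rm app}(t)\|\le C\int_0^t(\epsilon Y+\epsilon^2)\,d\tau\le C\big(\epsilon\sqrt t+\epsilon^2t\big).$$
If $\epsilon\sqrt t\le1$, this is (4). Otherwise (4) holds because both vectors have norm $1$. Together with Lemma 4, this proves the theorem. ∎

## 6. Complements

Nothing in this section is used above. It completes the comparison with [GM].

**The $N$-particle sector.** If $\|\phi_0\|_2=1$, the $N$-th component of $\psi(t)$ is $c_Ne^{-itH}\phi_0^{\otimes N}$, with $c_N\sim(2\pi N)^{-1/4}$. By (4), the relative error in that sector is at most $C\sqrt t\,N^{(6\beta-1)/4}$. This tends to zero for $\beta<1/6$, as in [GM].

**Small times.** The bound printed in [GM] is $O(t^4)$ as $t\to0$. No choice of phase achieves this when $v\neq0$ and $\phi_0\ne0$.

Indeed, fix $N$. By (13), $\Psi=e^{-iN\int_0^t\mu_0}W^*\psi$ solves $i\dot\Psi=(P_2+R)\Psi$ with $\Psi(0)=\Omega$. Two Duhamel iterations show that its three-particle component is
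$$-\tfrac12t^2N^{-1/2}X(0)^*Q(K(0))\Omega+o(t^2).$$
The coefficient of $t^2$ is a nonzero multiple of the symmetrization of $w(x_1-x_2)w(x_1-x_3)\phi_0^{\otimes3}$, which does not vanish. Since $T(k)\Omega$ has no odd components, the error is at least a positive multiple of $t^2$ for small $t$.

**The auxiliary Hartree bounds of [GM].** These also follow quickly from Lemma 2. The usual product estimate gives $\|V\phi\|_{H^m}\le C_mY^2\|\phi\|_{H^m}$. Gronwall's inequality then yields
$$\sup_t\|\phi(t)\|_{H^m}\le C_m\|\phi_0\|_{H^m}.$$

Now let $\phi_0\in W^{6,1}\subset H^4$, and let constants depend on this norm. Then $Y\le C$, $\|V\phi\|_1\le CY$ and $\|V\phi\|_{H^2}\le CY^2$. Hence
$$\|e^{ir\Delta}(V\phi)\|_\infty\le C\min(r^{-3/2},Y)\,Y.$$
In Duhamel's formula, bound the minimum by $C(1+t)^{-3/2}$ for $r>t/2$, and by $\min(r^{-3/2},\delta)+Y^2/\delta$ for $r<t/2$. For $Z(t)=\sup_{\tau\le t}(1+\tau)^{3/2}Y(\tau)$ this gives
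$$Z(t)\le C+C\delta^{1/3}Z(t)+C\int_0^t\big((1+\tau)^{-3/2}+\delta^{-1}Y(\tau)^2\big)Z(\tau)\,d\tau .$$
Taking $\delta$ small and applying Gronwall's inequality, we get $Z\le C$.

Finally, each term of $\Delta(V\phi)$ contains an undifferentiated factor $\phi$ or $\bar\phi$. Together with the $H^4$ bound, this gives $\|\Delta(V\phi)\|_{L^1\cap H^2}\le CY$. Duhamel's formula now yields $\|\Delta\phi(t)\|_\infty\le C(1+t)^{-3/2}$. By (1),
$$\|\phi(t)\|_\infty+\|\partial_t\phi(t)\|_\infty\le C(1+t)^{-3/2}.$$
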